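\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\OO}{\boldsymbol{\Omega}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Gibbsian representation for point processes via a single sequence of shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jahnel and K\"ulske that every vacuum uniformly log-quasilocal pre-modification of a marked Poisson point process has an absolutely-summable hyperedge potential with uniform finite horizons. Space is cut into one sequence of concentric shells, and each shell contributes at most two hyperedges. The resulting potential is also uniformly convergent.

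Hamiltonians are understood in the sense of Dereudre, Drouilhet and Georgii. An area-interaction model shows that the theorem would be false with the narrower sum printed in the original formulation.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the passage from conditional densities to interactions for marked point particles in $\R^d$. A flexible class of interactions for such systems is given by the hyperedge potentials of Dereudre, Drouilhet and Georgii \cite{DDG12}, in which the energy of a finite set of particles may depend on further particles within a bounded horizon. The main result of Jahnel and K\"ulske \cite[Theorem 3.8]{JK17} says that a uniform quasilocality condition on the logarithms of the densities guarantees an absolutely-summable potential of this type.

The lattice predecessors of this result are due to Sullivan \cite{Su73} and Kozlov \cite{Ko74}, and the proof in \cite{JK17} follows Kozlov's route. It constructs the vacuum potential by M\"obius inversion, as in \cite{Ko76}, and shows that it converges uniformly. It then orders $\R^d$, chooses a sequence of balls around every point, regroups the vacuum potential by least point and annulus, and compares the two Hamiltonians. On the lattice, Maes, Redig and Van Moffaert \cite[Section 3]{MRV98} write the regrouped potential directly as a telescoping sum, which still needs the ordering and a sequence of volumes for each site. Barbieri et al.~\cite[Section 4]{BGMMT20}, working with finite alphabets and hard constraints, first treat Markovian specifications and then approximate.

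From Kozlov we keep the idea of telescoping along volumes that grow fast enough to make the errors summable. Our observation is that one sequence of balls suffices for the whole space, provided that each ball is chosen large compared with the previous one. The energy needed to add the $n$-th shell is then the sum of a term that sees only the shells $n-1$ and $n$ and a term of size at most $2^{1-n}$. These two terms are the potential. There is no M\"obius inversion, no ordering of points, no point-dependent choice of radii and no regrouping. Moreover, the potential is uniformly convergent, which the one in \cite{JK17} in general is not.

One point in the formulation has to be corrected. In \cite{DDG12} the Hamiltonian in a volume $\La$ is the sum over the hyperedges whose energy \emph{depends on} the configuration in $\La$. The formula printed in \cite[Definition 3.4]{JK17} keeps only the hyperedges that \emph{intersect} $\La$. The two sums agree for classical many-body potentials, but not for hyperedge potentials, and with the second one the theorem is false. We prove this, and we prove the theorem with the Hamiltonian of \cite{DDG12}. The hypotheses are those of \cite{JK17}, and our summability and horizon properties imply the ones required there.

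Section~\ref{Sec_Setup} fixes the notation. Section~\ref{Sec_Results} states the main theorem and its translation-invariant companion \cite[Theorem 3.10]{JK17}, the latter under a weaker decay assumption. Section~\ref{Sec_Example} presents the counterexample. All proofs are in Section~\ref{Sec_Proofs}, and they use no results from the literature.

\section{Point processes and pre-modifications}\label{Sec_Setup}
\subsection{Setup}
We use the framework of \cite{JK17}. A marked configuration $\oo\in\OO$ consists of a locally finite set $\omega\subset\R^d$ and a mark from a Polish space at each of its points. The space $\OO$ carries the $\sigma$-algebra generated by the counting variables. For a Borel set $A$, the restriction of $\oo$ to $A$ is $\oo_A$, and $\omega_A=\omega\cap A$. We write $\La\Subset\R^d$ for bounded Borel sets, and limits $\D\uparrow\R^d$ are taken along the net of these sets. As in \cite[Section 2.2]{JK17}, we fix a domain $\OO^*\subset\OO$ of admissible configurations which is closed under the restrictions $\oo\mapsto\oo_A$.

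\subsection{Quasilocal pre-modifications}
\begin{defn}[Pre-modification]
An {\em $\OO^*$-pre-modification} is a family $\rho=(\rho_\La)_{\La\Subset\R^d}$ of measurable functions $\rho_\La:\OO^*\to[0,\infty)$ such that
\begin{equation}\label{PreMod}
\rho_\D(\oo)\rho_\La(\oo')=\rho_\La(\oo)\rho_\D(\oo')
\end{equation}
whenever $\La\subset\D\Subset\R^d$ and $\oo,\oo'\in\OO^*$ agree outside $\La$. It is {\em vacuum uniformly log-quasilocal} if every $\rho_\La$ is positive and satisfies
$$\lim_{\D\uparrow\R^d}\,\sup_{\oo\in\OO^*}|\log\rho_\La(\oo)-\log\rho_\La(\oo_\D)|=0.$$
\end{defn}
The case of interest is that of a \emph{Poisson modification}. There $\rho_\La$ is the conditional probability density of the configuration in $\La$, given the one outside, with respect to a marked Poisson point process $\PP_\La$. Our proofs do not need this normalization.

\section{Hyperedge potentials and the representation theorems}\label{Sec_Results}
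\subsection{Hyperedge potentials and their Hamiltonians}
Throughout, $\eta$ denotes a nonempty finite subset of $\R^d$. It is a \emph{hyperedge} of $\oo$ if $\eta\subset\omega$. A potential on a sparser hypergraph structure is covered by extending it by zero.

\begin{defn}[Uniformly finite-horizon potential]
A {\em potential with uniform finite-horizon property} is a real measurable function $\Psi(\eta,\oo)$, $\oo\in\OO^*$, which vanishes unless $\eta\subset\omega$ and depends on $\oo$ only through $\oo_{\D(\eta)}$, for some {\em horizon} $\D(\eta)\Subset\R^d$.
\end{defn}
Following \cite[(2.4) and (2.5)]{DDG12}, let $\EE_\La(\oo)$ be the set of those $\eta\subset\omega$ for which $\Psi(\eta,\cdot)$ is not constant on $\{\oo'\in\OO^*:\,\oo'_{\La^c}=\oo_{\La^c}\}$, and define the Hamiltonian
\begin{equation}\label{Ham}
H_\La(\oo)=\sum_{\eta\in\EE_\La(\oo)}\Psi(\eta,\oo).
\end{equation}

\begin{defn}[Convergence and representation]
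The potential $\Psi$ is {\em absolutely summable} if the series \eqref{Ham} converges absolutely for all $\La\Subset\R^d$ and $\oo\in\OO^*$. It is {\em uniformly convergent} if, for each $\La$, the partial sums over $\eta\subset\D$ converge uniformly in $\oo$ as $\D\uparrow\R^d$. It {\em represents} $\rho$ if there are positive functions $Z_\La$ with
\begin{equation}\label{Rep}
\rho_\La(\oo)=Z_\La(\oo_{\La^c})^{-1}e^{-H_\La(\oo)}\qquad\text{for all }\La\Subset\R^d,\ \oo\in\OO^*.
\end{equation}
\end{defn}
For a Poisson modification, integrating \eqref{Rep} identifies $Z_\La$ as the partition function. Note that the horizon of every $\eta\in\EE_\La(\oo)$ meets $\La$. Note also that $\EE_\La(\oo)$ contains every hyperedge of nonzero energy that meets $\La$, since for such a hyperedge $\Psi(\eta,\oo_{\La^c})=0$. Absolute summability therefore implies $\sum_{\eta\cap\La\neq\es}|\Psi(\eta,\oo)|<\infty$, which is the condition in \cite[Definition 3.3]{JK17}.

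\subsection{Representation via absolutely-summable potentials}
The main theorem is the following. Its first assertion is \cite[Theorem 3.8]{JK17}, read with the Hamiltonian \eqref{Ham}.

\begin{thm}\label{Main}
Every vacuum uniformly log-quasilocal $\OO^*$-pre-modification is represented by an absolutely-summable potential with uniform finite-horizon property. This potential can be chosen uniformly convergent.
\end{thm}

\subsection{Representation via translation-invariant potentials}
Let $\theta_x$ be the shift by $x\in\R^d$, and suppose that $\OO^*$ is invariant under all shifts. Translation invariance means $\rho_{\La+x}(\theta_x\oo)=\rho_\La(\oo)$ for pre-modifications and $\Psi(\eta+x,\theta_x\oo)=\Psi(\eta,\oo)$ for potentials. With $\La_n$ the centered ball of diameter $n$, put
$$\kappa(n)=\sup_{\oo\in\OO^*}|\log\rho_{\{0\}}(\oo)-\log\rho_{\{0\}}(\oo_{\La_n})|.$$

\begin{thm}\label{Invariant}
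Let $\rho$ be a positive translation-invariant $\OO^*$-pre-modification which satisfies $\sum_{n\ge1}n^{d-1}\kappa(n)<\infty$. On the domain $\{\oo\in\OO^*:\,\sup_n n^{-d}|\omega_{\La_n}|<\infty\}$ it is represented by a translation-invariant absolutely-summable potential with uniform finite-horizon property.
\end{thm}
In \cite[Theorem 3.10]{JK17} the exponent is $d$ instead of $d-1$, and positivity is stated for $\rho_{\{0\}}$ only. For Poisson modifications the latter makes no difference. Indeed, removing the points of $\omega_\La$ one at a time in \eqref{PreMod} shows that $\rho_\La(\oo)$ is a positive multiple of $\rho_\La(\oo_{\La^c})$, and a probability density cannot vanish identically.

\section{Potentials for a multiscale area-interaction model}\label{Sec_Example}
We now explain why \eqref{Ham} cannot be replaced by the sum printed in \cite[Definition 3.4]{JK17},
$$K_\La(\oo)=\sum_{\eta\subset\omega:\,\eta\cap\La\neq\es}\Psi(\eta,\oo).$$
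The example superposes area interactions \cite{WR70,BL95} of all integer radii. There are no marks, all configurations are admissible, and $\PP$ has unit intensity. Writing $B_n(A)$ for the open $n$-neighborhood of a set or point $A$, let
\begin{equation}\label{Area}
G_\La(\omega)=\sum_{n\ge1}2^{-n}\vol\big(B_n(\omega)\sm B_n(\omega_{\La^c})\big),\qquad
\rho_\La(\omega)=\frac{e^{-G_\La(\omega)}}{\int\PP_\La(d\zeta)\,e^{-G_\La(\zeta\cup\omega_{\La^c})}}.
\end{equation}

\begin{prop}\label{Counter}
The family \eqref{Area} satisfies the hypotheses of Theorems~\ref{Main} and~\ref{Invariant}, with exponentially decaying $\kappa$. But there is no function $\Psi$, whatever its horizons, for which all series $K_\La(\omega)$ converge absolutely and \eqref{Rep} holds with $K_\La$ in place of $H_\La$.
\end{prop}
The reason is that $K_\La$ leaves the vacuum potential as the only candidate. In the proof of \cite[Theorem 3.8]{JK17} the distinction matters where the two Hamiltonians are compared. A regrouped hyperedge that avoids $\La$ may carry the vacuum energy of sets that meet $\La$, and this energy is missing from $K_\La$.

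\section{Proofs}\label{Sec_Proofs}
We work with the usual relative energies of a positive pre-modification. By \eqref{PreMod},
\begin{equation}\label{DefU}
U_\La(\oo):=\log\frac{\rho_\La(\oo_{\La^c})}{\rho_\La(\oo)}=\log\frac{\rho_\D(\oo_{\La^c})}{\rho_\D(\oo)}\qquad\text{for }\La\subset\D\Subset\R^d.
\end{equation}
In particular, for finite $\oo$ the energy $W(\oo):=\log(\rho_\D(\es)/\rho_\D(\oo))$ is the same for all $\D\supset\omega$, and
\begin{equation}\label{UW}
U_\La(\oo)=W(\oo)-W(\oo_{\La^c})\qquad\text{for finite }\oo.
\end{equation}
Equation \eqref{Rep} says precisely that $H_\La(\oo)-H_\La(\oo_{\La^c})=U_\La(\oo)$. Now $\EE_\La(\oo_{\La^c})$ consists of the members of $\EE_\La(\oo)$ that avoid $\La$, and hyperedges outside $\EE_\La(\oo)$ have the same energy in $\oo$ and in $\oo_{\La^c}$. Hence an absolutely-summable $\Psi$ represents $\rho$ if and only if, for all $\La$ and $\oo$,
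\begin{equation}\label{Goal}
\sum_{\eta\subset\omega}\big[\Psi(\eta,\oo)-\Psi(\eta,\oo_{\La^c})\big]=U_\La(\oo),
\end{equation}
where the series converges absolutely.

\begin{proof}[Proof of Theorem~\ref{Main}]
{\bf Step 1: The shells.} The hypothesis, applied to $\oo$ and to $\oo_{\La^c}$, shows that $U_\La(\oo_\D)\to U_\La(\oo)$ uniformly in $\oo$ as $\D\uparrow\R^d$. Starting from $V_{-1}=V_0=\es$, we can thus choose centered balls $V_n\uparrow\R^d$ one after another such that
\begin{equation}\label{Choice}
|U_{V_{n-1}}(\oo)-U_{V_{n-1}}(\oo_{V_n})|\le2^{-n}\qquad\text{for all }\oo\in\OO^*,\ n\ge0.
\end{equation}
Let $S_n=V_n\sm V_{n-1}$ and, for $n\ge1$,
$$a_n(\oo)=W(\oo_{S_{n-1}\cup S_n})-W(\oo_{S_{n-1}}),\qquad
b_n(\oo)=U_{V_{n-2}}(\oo_{V_n})-U_{V_{n-2}}(\oo_{V_{n-1}}).$$
By \eqref{UW}, and by \eqref{Choice} with index $n-1$ for the configuration $\oo_{V_n}$,
\begin{equation}\label{Split}
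W(\oo_{V_n})-W(\oo_{V_{n-1}})=a_n(\oo)+b_n(\oo)\qquad\text{and}\qquad|b_n(\oo)|\le2^{1-n}.
\end{equation}

\medskip
{\bf Step 2: The potential.} The \emph{level} of $\eta$ is the least $n$ with $\eta\subset V_n$. For $\eta$ of level $n$ put
$$\Psi(\eta,\oo)=
\begin{cases}
a_n(\oo)\,\one\{\omega_{S_n}=\eta\}&\text{if }\eta\subset S_n,\\
b_n(\oo)\,\one\{\omega_{V_n}=\eta\}&\text{if }\eta\not\subset S_n.
\end{cases}$$
This function is measurable. Its horizon is $S_{n-1}\cup S_n$ in the first case and $V_n$ in the second, and so depends on $\eta$ alone. The hyperedges of level $n$ have total energy $a_n(\oo)+b_n(\oo)$, because both terms vanish if $\omega_{S_n}=\es$ and $b_n(\oo)$ vanishes if $\omega_{V_n}\subset S_n$. Summing \eqref{Split} gives
\begin{equation}\label{Total}
\sum_{\eta\subset V_N}\Psi(\eta,\oo)=W(\oo_{V_N}).
\end{equation}

\medskip
{\bf Step 3: Summability and representation.} Let $N$ be so large that $\La\subset V_{N-1}$. For $n>N$ the horizon $S_{n-1}\cup S_n$ misses $\La$, so no $\eta\subset S_n$ belongs to $\EE_\La(\oo)$. Therefore
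$$\sum_{\eta\in\EE_\La(\oo):\,\eta\not\subset V_N}|\Psi(\eta,\oo)|\le\sum_{n>N}|b_n(\oo)|\le2^{1-N}.$$
Only finitely many hyperedges lie in $V_N$, so $\Psi$ is absolutely summable and uniformly convergent. Finally, by \eqref{Total} and \eqref{UW}, the terms of \eqref{Goal} with $\eta\subset V_N$ add up to
$$W(\oo_{V_N})-W(\oo_{V_N\sm\La})=U_\La(\oo_{V_N}),$$
which tends to $U_\La(\oo)$ as $N\uparrow\infty$.
\end{proof}

We add two comments.
\begin{enumerate}
\item Step 3 in fact bounds the sum over all hyperedges whose horizon meets $\La$. The theorem therefore holds with this larger index set as well, since the additional terms only change $Z_\La$.
\item Concentric shells single out an origin. For Theorem~\ref{Invariant} we return to Kozlov's pointwise telescoping, in the direct form of \cite[Section 3]{MRV98}. Apart from the dyadic radii, which gain one power of $n$, the increments below are those of \cite{JK17}.
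\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Invariant}]
Write $U_x=U_{\{x\}}$. By translation invariance,
\begin{equation}\label{Decay}
|U_x(\oo)-U_x(\oo_{x+\La_n})|\le2\kappa(n).
\end{equation}
For $k\ge n$, comparing both $\oo$ and $\oo_{\La_k}$ with $\oo_{\La_n}$ gives $\kappa(k)\le2\kappa(n)$. Splitting the series $\sum_nn^{d-1}\kappa(n)$ into the blocks $2^{m-1}<n\le2^m$ thus shows that $\sum_m2^{md}\kappa(2^m)<\infty$.

Order $\R^d$ lexicographically. Let $A_{x,0}=\es$ and, for $m\ge1$,
$$A_{x,m}=\{y\in x+\La_{2^m}:\,y\ge x\},\qquad c_{x,m}(\oo)=U_x(\oo_{A_{x,m}})-U_x(\oo_{A_{x,m-1}}).$$
Given $\eta$, let $x$ be its least point and $m$ the least index with $\eta\subset A_{x,m}$, and put
$$\Psi(\eta,\oo)=c_{x,m}(\oo)\,\one\{\omega_{A_{x,m}}=\eta\}.$$
Since $c_{x,m}=c_{0,m}\circ\theta_{-x}$, this potential is measurable and translation invariant, and its horizon is $A_{x,m}$. If $c_{x,m}(\oo)\neq0$, then $x\in\omega$ and $\omega_{A_{x,m}}\not\subset A_{x,m-1}$. So each nonzero $c_{x,m}(\oo)$ is assigned to exactly one hyperedge.

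Fix $\La$ and a configuration $\oo$ of bounded density, and let $I$ be the set of pairs $(x,m)$ with $x\in\omega$ and $A_{x,m}\cap\La\neq\es$. For each $m$ there are at most $C2^{md}$ such pairs, where $C=C(\La,\omega)$, and $\sup|c_{x,m}|\le2\kappa(2^{m-1})$ for $m\ge2$ by \eqref{Decay}. This proves absolute summability.

For any finite $\xxi\in\OO^*$, telescoping first in $m$ and then in $x$ yields
$$\sum_{x,m}c_{x,m}(\xxi)=\sum_{x\in\xi}\big[W(\xxi_{\{y\ge x\}})-W(\xxi_{\{y>x\}})\big]=W(\xxi).$$
We apply this to $\oo_{\La_N}$ and $\oo_{\La_N\sm\La}$ and subtract. The pairs outside $I$ cancel, which leaves
$$\sum_{(x,m)\in I}\big[c_{x,m}(\oo_{\La_N})-c_{x,m}(\oo_{\La_N\sm\La})\big]=U_\La(\oo_{\La_N}).$$
Each summand is eventually constant in $N$. By the above bounds and dominated convergence, the left side tends to the left side of \eqref{Goal}. For the right side, let $\omega_\La=\{x_1,\dots,x_k\}$. Then \eqref{DefU} gives $U_\La(\oo)=\sum_{i}U_{x_i}(\oo_{\{x_1,\dots,x_{i-1}\}^c})$, and likewise for $\oo_{\La_N}$. By \eqref{Decay}, corresponding terms differ by at most $4\kappa(n)$ once $\La_N\supset\La+\La_n$. Hence $U_\La(\oo_{\La_N})\to U_\La(\oo)$, and \eqref{Goal} follows.
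\end{proof}

\begin{proof}[Proof of Proposition~\ref{Counter}]
The $n$-th set in \eqref{Area} lies in $B_n(\La)$ and is determined by $\omega\cap B_{2n}(\La)$. So $G_\La$ is bounded, and altering $\omega$ outside $B_{2N}(\La)$ changes $G_\La$ by at most $\sum_{n>N}2^{-n}\vol(B_n(\La))$ and $\log\rho_\La$ by at most twice this amount. For $\La\subset\D$ we have
$$G_\D(\omega)=G_\La(\omega)+G_\D(\omega_{\La^c}).$$
Thus $\rho_\D/\rho_\La$ depends only on $\omega_{\La^c}$, which is \eqref{PreMod}. Translation invariance is clear, and the first assertion follows.

Suppose that a function $\Psi$ as in the statement exists. Since $K_\La(\omega_{\La^c})=0=G_\La(\omega_{\La^c})$, the representation forces $K_\La=G_\La$. Take $\omega=\Z^d$, a finite set $\xi$ with $0\in\xi\subset\omega$, and $\Gamma=\La_N\sm\xi$. Then
$$\sum_{\eta\ni0:\,\eta\cap\Gamma=\es}\Psi(\eta,\omega)=G_{\Gamma\cup\{0\}}(\omega)-G_\Gamma(\omega)=G_{\{0\}}(\omega_{\Gamma^c}).$$
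Let $N\uparrow\infty$, using absolute convergence on the left and the first paragraph on the right. Together with inclusion-exclusion for volumes, this gives
$$\sum_{0\in\eta\subset\xi}\Psi(\eta,\omega)=G_{\{0\}}(\xi)=\sum_{0\in\eta\subset\xi}(-1)^{|\eta|-1}\varphi(\eta),\qquad
\varphi(\eta):=\sum_{n\ge1}2^{-n}\vol\Big(\bigcap_{x\in\eta}B_n(x)\Big).$$
By induction on $|\xi|$ we obtain $\Psi(\xi,\omega)=(-1)^{|\xi|-1}\varphi(\xi)$. For each of the $2^{n-1}$ sets $\eta$ with $0\in\eta\subset\{0,e_1,\dots,(n-1)e_1\}$, the $n$-th intersection contains $B_1(0)$. Hence
$$\sum_{\eta\ni0}|\Psi(\eta,\omega)|\ge\sum_{n\ge1}2^{-n}\,2^{n-1}\vol(B_1(0))=\infty,$$
a contradiction.
\end{proof}

\end{document}
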